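\documentclass[12pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{thm}{Theorem}
\newtheorem{prop}{Proposition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{No Wormholes in the Crown of Maximal Supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The largest complexification of the moduli space of maximal supergravity on which the scalars are finite in every U-duality frame is the complex crown of $G/K$. For $3\leq d\leq 8$, we prove that flat space is the only asymptotically flat Euclidean solution of the gravity--scalar equations, with real metric, whose scalars and their asymptotic values lie in the crown. No symmetry or topology is assumed, and U-duality monodromy is allowed. For $4\leq d\leq 8$ the result is sharp: the radius of the crown equals the imaginary distance bound. If the scalars may approach the boundary at infinity, the only solutions with several ends are images of the Schwarzschild double cone under the complexified duality group.
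\end{abstract}

\section{Introduction}\label{intro}

Euclidean wormholes \cite{GS} are among the simplest saddle points of the gravitational path integral, and among the hardest to reconcile with string theory. If they contribute, they appear to turn coupling constants into random variables \cite{Co}. In terms of scalar fields these saddles are complex, so one has to ask how far into the complex domain the moduli of string theory can be continued.

Arkani-Hamed, Orgera and Polchinski \cite{AOP} embedded wormholes in toroidal compactifications. Bergman and Distler \cite{BD} found complex wormholes in maximal supergravity for all $d\leq 9$, and argued that U-duality keeps them out of the path integral. Their argument rested on a computation for $SL_2$ and on the suspicion that U-duality does not extend to complex fields. They left open the possibility of complexifying all the scalars at once. Later work determined which wormholes are regular in particular real slices of field space; see, for example, \cite{BCPTV,LSV}.

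More recently, Maldacena, Maloney and McPeak \cite{MMM} and Di Ubaldo \emph{et al} \cite{DILY} proposed an imaginary distance bound: the effective theory must fail by the time the moduli have moved an imaginary distance
\begin{equation}
\tau_d=\frac{\pi}{2}\sqrt{\frac{2(d-1)}{d-2}}\ ,
\label{taud}\end{equation}
which is half the excursion in a spherical wormhole. The bound is tested in \cite{MMM} for the IIB axio-dilaton, for the metric moduli of a torus, and for a wormhole of \cite{AOP}. Chandra \cite{Ch} has tested it on Calabi--Yau wormholes, and observed there that the breakdown occurs after a quarter turn along a root. Etheredge \emph{et al} \cite{EHRR} have identified, in examples, boundaries of complex field space at which towers of states become massless. These tests concern particular sectors or particular spherically symmetric solutions.

This note has two aims. The first is a no-go theorem that involves all the scalars and uses no ansatz. The symmetric space $G/K$ has a canonical $G$-invariant complex neighborhood, the crown of Akhiezer and Gindikin \cite{AG}. We show that for $3\leq d\leq 8$ it supports no asymptotically flat wormhole whose asymptotic moduli also lie in it, whatever the shape, number of ends or monodromy. For $4\leq d\leq 8$ there is no room to spare, because the radius of the crown turns out to be exactly $\tau_d$. We classify the multi-ended solutions that reach its boundary at infinity. The main new ingredient is an invariant function on the crown, built from the Voronoi cell of the root lattice, which satisfies a concavity inequality with the optimal constant.

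The second aim is to settle the question about complexification raised in \cite{BD}. U-duality does extend to complex fields, and a known characterization of the crown implies that it is the largest domain on which the dilatons and axions are finite in every duality frame. Thus the conflict between wormholes and U-duality becomes a theorem, although for a different reason than was suspected. As a byproduct, for $4\leq d\leq 8$, massless BPS towers enforce the imaginary distance bound in every direction of moduli space.

\section{Excluding the Solutions}\label{excluding}

\subsection{Background}\label{background}

Consider Type II string theory on $T^{10-d}$, with $3\leq d\leq 8$. The scalars take values in $\M=G/K$, where $G$ is the split real form of a simply connected complex group $G_\CC$, whose type is listed in the table below. Write $\fg=\fk\oplus\fp$ for the Cartan decomposition, $\fa\subset\fp$ for a maximal abelian subspace, $n$ for its dimension and $W$ for the Weyl group. We normalize the Lagrangian as $R-\frac12 h_{ij}\partial\phi^i\partial\phi^j$. The metric $h$ comes from an invariant form $\langle\ ,\ \rangle$ on $\fg$, which we use to identify $\fa$ with its dual. The dilaton vectors of the axions are twice the roots and have length $2$ \cite{CJLP}, so \emph{every root has unit length}. On $\fk$, lengths are measured with $-\langle\ ,\ \rangle$.

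The metric $h$ extends holomorphically to $\M_\CC=G_\CC/K_\CC$, whose base point we call $o$. By a solution we mean a smooth, real, Riemannian $d$-manifold $N$ with a smooth map $\phi:N\to\M_\CC$, satisfying
\begin{equation}
R_{\mu\nu}=\tfrac12\, h(\partial_\mu\phi,\partial_\nu\phi)\ ,\qquad \nabla^\mu\partial_\mu\phi=0\ .
\label{eom}\end{equation}
Here $\nabla$ includes the Levi-Civita connection of $h$. All other fields are set to zero. We allow monodromy in the U-duality group, the Chevalley group $G(\Z)$ \cite{HT}. That is, $\phi$ may be defined only on the universal cover of $N$, equivariantly for a homomorphism $\pi_1(N)\to G(\Z)$.

We call $N$ asymptotically flat if it is connected, complete and without boundary, and the complement of a compact set is a finite, nonempty union of ends. Each end is the exterior of a ball in $\R^d$, on which $\partial^j(g_{\mu\nu}-\delta_{\mu\nu})=O(|x|^{-\sigma-j})$ for $j=0,1,2$ and some $\sigma>0$.

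The basic example is the Giddings--Strominger metric \cite{GS,AOP},
\begin{equation}
ds^2=dr^2+a(r)^2d\Omega_{d-1}^2\ ,\qquad a'^2=1-(a_0/a)^{2(d-2)}\ ,\qquad a(0)=a_0\ .
\label{GSmetric}\end{equation}
For any $s\in G_\CC$ and any unit vector $Z\in\fa$, it solves \eqref{eom} together with
\begin{equation}
\phi=s\,e^{itZ}\cdot o\ ,\qquad \cos\frac{\pi t}{2\tau_d}=\left(\frac{a_0}{a}\right)^{d-2},\qquad -\tau_d<t<\tau_d\ ,
\label{GSscalar}\end{equation}
where $t$ has the sign of $r$.

Let $U\subset G_\CC$ be the compact real form, with Lie algebra $\fk\oplus i\fp$. On this Lie algebra and on $\fp$, let $\|Y\|$ be the operator norm of $\mathrm{ad}\,Y$. For $X\in\fa$, we have $\|X\|=\max_\alpha|\alpha(X)|$, the maximum being over the roots. The \emph{crown} is
\begin{equation}
\Xi=G\,e^{i\Omega}\cdot o\ ,\qquad \Omega=\{X\in\fa:\|X\|<\pi/2\}\ .
\label{crown}\end{equation}
It is open in $\M_\CC$, and the map
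\begin{equation}
G\times_K\{Y\in\fp:\|Y\|<\pi/2\}\to\Xi\ ,\qquad [g,Y]\mapsto g\,e^{iY}\cdot o
\label{tube}\end{equation}
is a diffeomorphism \cite{AG}; see also \cite[\S2.1]{KO}.

Let $\rho=\sup_{X\in\Omega}|X|$ be the radius of the crown. To compute it, consider the polytope $V=\{X\in\fa:\|X\|\leq1\}$, which is the Voronoi cell of the coroot lattice. For simple $G$, the dominant part of $V$ is the simplex with vertices $0$ and $\omega_i/m_i$. Here the $\omega_i$ are the fundamental coweights and the $m_i$ are the coefficients of the highest root. In our normalization $|\omega_i|^2=2(C^{-1})_{ii}$, with $C$ the Cartan matrix. For $d=8$, $V$ is a product and the squared radii add. We find the following values.

\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|l|c|c|}
\hline
$d$&type&$|\omega_i/m_i|^2$&$(2\rho/\pi)^2$&$(2\tau_d/\pi)^2$\\
\hline\hline
3&$E_8$&$2,\ \frac{16}9,\ \frac74,\ \frac53,\ \frac85,\ \frac32,\ \frac43,\ 1$&$2$&$4$\\ \hline
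4&$E_7$&$1,\ \frac74,\ \frac43,\ \frac32,\ \frac53,\ 2,\ 3$&$3$&$3$\\ \hline
5&$E_6$&$\frac83,\ 1,\ \frac53,\ \frac43,\ \frac53,\ \frac83$&$\frac83$&$\frac83$\\ \hline
6&$D_5$&$2,\ 1,\ \frac32,\ \frac52,\ \frac52$&$\frac52$&$\frac52$\\ \hline
7&$A_4$&$\frac85,\ \frac{12}5,\ \frac{12}5,\ \frac85$&$\frac{12}5$&$\frac{12}5$\\ \hline
8&$A_2\times A_1$&$\frac43,\ \frac43\,;\ \ 1$&$\frac73$&$\frac73$\\ \hline
\end{tabular}
\end{center}

So $\rho=\tau_d$ for $4\leq d\leq8$, while $\rho<\tau_d$ for $d=3$. In terms of
\[
\kappa=\frac{\pi}{2\rho}\ ,\qquad \beta=\frac{d-2}{d-1}\ ,
\]
the polytope $V$ has radius $1/\kappa$, and
\begin{equation}
\kappa^2\geq\beta/2\ ,\quad\text{with equality exactly for } 4\leq d\leq 8\ .
\label{critical}\end{equation}
In the cases of equality, the longest vectors of $V$ are the Weyl images of $\pm\omega$ for a single minuscule coweight $\omega$. This is the coweight whose centralizer is $\R$ times the duality algebra in $d+1$ dimensions. Physically, it rescales the circle that takes us from $d+1$ dimensions to $d$.

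Our main result can now be stated.

\begin{thm}
Let $3\leq d\leq 8$, and let $(N,\phi)$ be an asymptotically flat solution of \eqref{eom}, possibly with monodromy, such that $\phi$ takes values in $\Xi$.
\begin{enumerate}
\item[(a)] If $N$ has more than one end, then $d\geq4$ and the solution is \eqref{GSmetric}, \eqref{GSscalar} with $Z=\omega/|\omega|$, for some $s\in G_\CC$. At both ends, $\phi$ tends to a point of the boundary of $\Xi$.
\item[(b)] If in each end $\phi$ tends to a point of $\Xi$, with $\partial\phi=O(|x|^{1-d})$, then $N$ is flat $\R^d$ and $\phi$ is constant.
\end{enumerate}
\end{thm}

The solutions in (a) exist for every $4\leq d\leq8$. Indeed, $\|t\omega\|/|\omega|=\kappa|t|<\pi/2$ for $|t|<\tau_d$, so any $s\in G$ will do. For $s=1$ only the Kaluza--Klein radius varies, and the solution is the reduction of the Schwarzschild double cone \cite{SSS,MMM}. In particular, (b) fails in these dimensions if $\Omega$ is dilated by any factor larger than one.

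\subsection{A concave function on the crown}\label{concave}

We first construct a function on $\Omega$. The idea is to cut $V$ into simplices that each have a chain of mutually orthogonal edges, as in Rogers' dissection of Voronoi cells \cite{Ro}. On each simplex we use a product of powers of cosines. Such products were introduced for rectangular boxes by Birindelli, Galise and Ishii \cite{BGI}. What has to be shown is that the pieces fit together, and that the result is compatible with the curvature of $\M_\CC$.

For a proper face $E$ of $V$, let $p_E$ be the point of the affine span of $E$ nearest to the origin.

\begin{prop}\label{feet}
The point $p_E$ lies in the relative interior of $E$.
\end{prop}
\begin{proof}
Faces and nearest points of a product are products, so we may assume the root system irreducible. Take $X$ in the relative interior of $E$. After a Weyl transformation, $X$ is dominant. Let $S$ be the set of roots with $\alpha(X)=1$; it contains the highest root $\vartheta$. The affine span of $E$ is defined by $\alpha=1$ for $\alpha\in S$. The relative interior of $E$ consists of the points of $V$ at which precisely these roots equal $1$.

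Let $J$ be the set of simple roots that occur in $\vartheta-\alpha$ for some $\alpha\in S$. They vanish on $X$, so their reflections permute $S$. Hence the barycenter of $S$,
\[
p=\vartheta-\sum_{\alpha_j\in J}n_j\alpha_j\ ,\qquad n_j>0\ ,
\]
is orthogonal to $J$. It is nonzero, since $\langle p,X\rangle=1$. It follows that $\langle\alpha,p\rangle=|p|^2$ for all $\alpha\in S$, and so $p_E=p/|p|^2$.

For a simple root $\alpha_i\notin J$, every term in
\[
\langle\alpha_i,p\rangle=\langle\alpha_i,\vartheta\rangle+\sum_{\alpha_j\in J} n_j\bigl(-\langle\alpha_i,\alpha_j\rangle\bigr)
\]
is nonnegative. The sum vanishes only if $\alpha_i$ is orthogonal to $\vartheta$ and $J$, and hence to $S$. Thus $p_E$ is dominant. Since $\vartheta(p_E)=1$, it lies in $V$.

Finally, suppose a root $\gamma$ has $\gamma(p_E)=1$. We can descend from $\vartheta$ to $\gamma$ through roots, by steps $\alpha\to\alpha-\alpha_i$, and each step must have $\alpha_i(p_E)=0$. The root system is simply laced, so each step also has $\langle\alpha,\alpha_i\rangle\neq0$. If $\alpha\in S$, the previous paragraph then forces $\alpha_i\in J$, and so $\alpha-\alpha_i\in S$. By induction, $\gamma\in S$.
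\end{proof}

The points $p_E$ therefore define a $W$-invariant barycentric subdivision of $\partial V$, and the cones over its simplices cover $\fa$. A maximal cone corresponds to a flag $E_1\supset\dots\supset E_n$, running from a facet to a vertex, and is spanned by the points $p_j=p_{E_j}$. No root changes sign on such a cone. Otherwise its reflection would fix an interior point, and hence the flag and all the $p_j$, which span $\fa$.

Set $p_0=0$ and $e_j=p_j-p_{j-1}$. For $l\geq j$ we have $p_l\in E_j$, and so $\langle p_j,p_l\rangle=|p_j|^2$. The $e_j$ are therefore mutually orthogonal, and
\begin{equation}
\sum_j|e_j|^2=|p_n|^2\leq\kappa^{-2}\ .
\label{legs}\end{equation}
A point of the cone has the form
\[
X=\sum_jx_je_j=\sum_j(x_j-x_{j+1})\,p_j\ ,\qquad x_1\geq\dots\geq x_n\geq x_{n+1}=0\ .
\]
All the $p_j$ lie in the facet $E_1$, so $\|X\|=x_1$. For $X\in\Omega$ we may thus define
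\begin{equation}
\Phi(X)=-\sum_j|e_j|^2\log\cos x_j\ .
\label{Phi}\end{equation}

\begin{prop}\label{Phiprop}
Equation \eqref{Phi} defines a $W$-invariant $C^1$ function on $\Omega$, with locally Lipschitz gradient. It satisfies
\begin{align}
\Phi''(v,v)&\geq|v|^2+\kappa^2\langle\nabla\Phi,v\rangle^2&&\text{almost everywhere, for all }v\in\fa\ ,\label{flat}\\
\alpha(\nabla\Phi(X))&\geq\tan\alpha(X)&&\text{for every root with }\alpha(X)>0\ .\label{root}
\end{align}
Moreover, $\Phi$ is the locally uniform limit of smooth $W$-invariant functions $\Phi_\epsilon$, defined for $\|X\|<\pi/2-\epsilon$, which satisfy the same inequalities.
\end{prop}
\begin{proof}
On a maximal cone,
\begin{equation}
\Phi=\sum_j|p_j|^2\log\frac{\cos x_{j+1}}{\cos x_j}\ ,\qquad
\nabla\Phi=\sum_j(\tan x_j)\,e_j=\sum_j(\tan x_j-\tan x_{j+1})\,p_j\ .
\label{grad}\end{equation}
The terms with $x_j=x_{j+1}$ drop out of the sums over the $p_j$. Each $x_j$ is a partial sum of the coefficients of $X$ in the basis $p_l$, ordered by the dimension of the face. So both expressions depend only on the smallest cone of the subdivision that contains $X$. Hence $\Phi$ and $\nabla\Phi$ match across adjacent cones, which proves the regularity. The $W$-invariance is clear.

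For $v=\sum v_je_j$, we have
\[
\Phi''(v,v)=|v|^2+\sum_j|e_j|^2v_j^2\tan^2x_j\ ,\qquad \langle\nabla\Phi,v\rangle=\sum_j|e_j|^2v_j\tan x_j\ .
\]
The Cauchy--Schwarz inequality and \eqref{legs} give \eqref{flat}.

If $\alpha(X)>0$, then $0\leq\alpha(p_j)\leq1$ for every $j$. Let $\chi$ be the continuous, piecewise linear function on $[0,x_1]$ with $\chi(0)=0$ and slope $\alpha(p_j)$ on $(x_{j+1},x_j)$. Then $0\leq\chi(y)\leq y$ and $\chi(x_1)=\alpha(X)$. By \eqref{grad},
\[
\alpha(\nabla\Phi)=\int_0^{x_1}\chi'(y)\sec^2y\ dy\ \geq\ \int_0^{x_1}\chi'(y)\sec^2\chi(y)\ dy=\tan\alpha(X)\ .
\]

Now put $\Phi_\epsilon=\eta_\epsilon*\Phi$, where $\eta_\epsilon$ is a radial, radially nonincreasing mollifier supported in the ball of radius $\epsilon$. Jensen's inequality shows that \eqref{flat} is preserved. For \eqref{root}, the function $D=\alpha(\nabla\Phi)-\tan\alpha$ is odd under reflection in $\alpha$, and nonnegative where $\alpha>0$. A point $X$ with $\alpha(X)>0$ is closer to any point on its own side of the mirror than to the image of that point, so $(\eta_\epsilon*D)(X)\geq0$. Also $(\eta_\epsilon*\tan\alpha)(X)\geq\tan\alpha(X)$, because
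\[
\tan(x+y)+\tan(x-y)=\frac{\sin2x}{\cos^2x-\sin^2y}\geq2\tan x
\]
when $x\geq0$ and $x+|y|<\pi/2$. Adding the two inequalities gives \eqref{root} for $\Phi_\epsilon$.
\end{proof}

Using \eqref{tube}, we define a positive, locally Lipschitz, $G$-invariant function on $\Xi$ by
\begin{equation}
F(g\,e^{iX}\cdot o)=e^{-\kappa^2\Phi(X)}\ .
\label{F}\end{equation}
We define $F_\epsilon$ from $\Phi_\epsilon$ in the same way. It is smooth on its domain, since a $K$-invariant function on $\fp$ is smooth if its restriction to $\fa$ is \cite{Da}.

By \eqref{tube} again, the elements $s=ge^{iY}$ form a principal $K$-bundle over $\Xi$. For a local section, write
\begin{equation}
s^{-1}ds=(c+ib)+(A+iB)\ ,\qquad c,b\in\fk\ ,\quad A,B\in\fp\ .
\label{MC}\end{equation}
The forms $A$, $B$ and $b$ are $G$-invariant, and a change of section rotates them by $\Ad(K)$. The metric is $h=\langle A+iB,A+iB\rangle$.

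\begin{prop}\label{hess}
For every tangent vector $\zeta$ to the domain of $F_\epsilon$,
\begin{equation}
\Hess F_\epsilon(\zeta,\zeta)\leq-\kappa^2\left(|B(\zeta)|^2+|b(\zeta)|^2\right)F_\epsilon\ .
\label{hessineq}\end{equation}
Here $\Xi$ is regarded as a real manifold, with the Levi-Civita connection of $h$ or, equivalently, of $\mathrm{Re}\,h$.
\end{prop}
\begin{proof}
By invariance and continuity, it suffices to work at $e^{iX}\cdot o$ with $X$ strictly dominant. Put $f=e^{-\kappa^2\Phi_\epsilon}$. For each positive root, choose unit vectors $P_\alpha\in\fp$ and $Q_\alpha\in\fk$ such that $[H,P_\alpha]=\alpha(H)Q_\alpha$ and $[H,Q_\alpha]=\alpha(H)P_\alpha$ for all $H\in\fa$. Abbreviate $c_\alpha=\cos\alpha(X)$ and $s_\alpha=\sin\alpha(X)$; both are positive.

For $\xi=H+\sum(y_\alpha P_\alpha+z_\alpha Q_\alpha)\in\fg$, we have $\Ad(e^{-iX})\xi=\xi_\fk+\xi_\fp$, where
\[
\xi_\fk=\sum_{\alpha>0}(z_\alpha c_\alpha-iy_\alpha s_\alpha)Q_\alpha\ ,\qquad
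\xi_\fp=H+\sum_{\alpha>0}(y_\alpha c_\alpha-iz_\alpha s_\alpha)P_\alpha\ .
\]
Identify the tangent space with $\fp_\CC$ by translating with $e^{iX}$. Every $\zeta$ can be written as $\xi_\fp+iv$ with $v\in\fa$. It is the velocity of the curve $e^{t\xi}e^{i(X+tv)}\cdot o$, and \eqref{MC} gives
\begin{equation}
|B(\zeta)|^2+|b(\zeta)|^2=|v|^2+\sum_{\alpha>0}(y_\alpha^2+z_\alpha^2)\,s_\alpha^2\ .
\label{imag}\end{equation}
The differential $dF_\epsilon$ vanishes on $\fa$ and on each $\CC P_\alpha$, and takes $iv$ to $\langle\nabla f,v\rangle$.

The Killing field generated by $\xi$ has value $\xi_\fp$ at our point. As on any symmetric space, its covariant derivative along $\zeta$ is $[\xi_\fk,\zeta]$. Since it annihilates $F_\epsilon$,
\[
\Hess F_\epsilon(\zeta,\xi_\fp)=-dF_\epsilon([\xi_\fk,\zeta])\ .
\]
The $\fa$-component of $[Q_\alpha,P_\gamma]$ is $\delta_{\alpha\gamma}\,\alpha$, and $[Q_\alpha,\fa]$ has no $\fa$-component. The mixed term $\Hess F_\epsilon(iv,\xi_\fp)$ therefore vanishes. The curve $e^{i(X+tv)}\cdot o$ is a geodesic, so $\Hess F_\epsilon(iv,iv)=f''(v,v)$. Altogether,
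\[
\Hess F_\epsilon(\zeta,\zeta)=f''(v,v)+\sum_{\alpha>0}(y_\alpha^2+z_\alpha^2)\,s_\alpha c_\alpha\,\alpha(\nabla f)\ .
\]
Now \eqref{flat} says that $f''(v,v)\leq-\kappa^2f|v|^2$, and \eqref{root} says that $c_\alpha\,\alpha(\nabla f)\leq-\kappa^2fs_\alpha$. Comparison with \eqref{imag} completes the proof.
\end{proof}

A similar computation, for the Levi form of an invariant function, was used in \cite{BHH} to show that the crown is Stein.

\subsection{The general solution}\label{general}

Let $(N,\phi)$ be as in the Theorem, and pull $A$, $B$ and $b$ back to $N$. The real part of the Einstein equation reads
\begin{equation}
R_{\mu\nu}=\tfrac12\left(\langle A_\mu,A_\nu\rangle-\langle B_\mu,B_\nu\rangle\right)\ .
\label{einstein}\end{equation}
The functions
\[
\psi=F\circ\phi\ ,\qquad \mathcal{E}=\kappa^2\left(|B|^2+|b|^2\right)
\]
are single-valued even in the presence of monodromy. The norms in $\mathcal{E}$ include the trace over the spacetime index. By the scalar equation and \eqref{hessineq}, the function $\psi_\epsilon=F_\epsilon\circ\phi$ satisfies $\nabla^2\psi_\epsilon\leq-\mathcal{E}\psi_\epsilon$ wherever it is defined. Letting $\epsilon\to0$, we obtain
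\begin{equation}
\nabla^2\psi+\mathcal{E}\psi\leq0
\label{super}\end{equation}
in the weak sense. We will compare $\psi$ with a function that satisfies the opposite inequality. This use of the Bochner formula, and the warped product that arises in the case of equality, follow Li and Wang \cite{LW}; see also \cite{CZ}. The estimate for the ratio of the two functions is that of \cite{BCN}.

\begin{proof}[Proof of (a)]
\emph{Step 1: the comparison.} Since $N$ has several ends, there is a harmonic function $u:N\to(0,1)$ with $\int|\nabla u|^2<\infty$, which tends to $1$ in one end and to $0$ in the others. This is the construction of \cite{LT}, with the limits enforced by the barrier $|x|^{-1/2}$. By interior estimates, $|\nabla u|\to0$ at infinity. Put $w=|\nabla u|^\beta$.

Where $w>0$, choose an orthonormal frame whose first vector is along $\nabla u$, and let $m,l$ run over $2,\dots,d$. Write $u_{\mu\nu}$ for the Hessian of $u$, and $u^\circ_{ml}$ for the traceless part of the block $u_{ml}$. Since $u$ is harmonic,
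\[
\mathcal{K}\equiv\sum_{\mu,\nu}u_{\mu\nu}^2-\frac{d}{d-1}\bigl|\nabla|\nabla u|\bigr|^2=\beta\sum_mu_{1m}^2+\sum_{m,l}(u^\circ_{ml})^2\ \geq 0\ .
\]
As $2-\beta=d/(d-1)$, the Bochner formula gives $\nabla^2w=\beta\left(\mathcal{K}/|\nabla u|^2+R_{11}\right)w$. With \eqref{einstein}, this becomes
\begin{equation}
\frac{\nabla^2w}{w}+\mathcal{E}=\frac{\beta\,\mathcal{K}}{|\nabla u|^2}+\frac\beta2|A_1|^2+\Bigl(\kappa^2-\frac\beta2\Bigr)|B_1|^2+\kappa^2\Bigl(\sum_m|B_m|^2+|b|^2\Bigr)\ .
\label{sub}\end{equation}
By \eqref{critical}, every term on the right is nonnegative.

Let $q=w/\psi$. Equations \eqref{super} and \eqref{sub} imply $\nabla\cdot(\psi^2\nabla q)\geq0$ weakly on $\{w>0\}$. For $\delta>0$, put $q_\delta=\max(q-\delta,0)$. Let $\eta$ be a cutoff that equals $1$ on the ball of radius $L$ about a fixed point, vanishes outside radius $2L$, and has $|\nabla\eta|\leq1/L$. Then $\eta^2q_\delta$ is Lipschitz, with compact support in $\{w>0\}$. Using it as a test function, and applying the Cauchy--Schwarz and H\"older inequalities, we find
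\[
\int\eta^2\psi^2|\nabla q_\delta|^2\leq4\int w^2|\nabla\eta|^2\leq\text{const}\cdot L^{\frac{d}{d-1}-2}\left(\int|\nabla u|^2\right)^{\beta}.
\]
The right side tends to zero as $L\to\infty$. So $q_\delta$ is constant for every $\delta$. Since $w\not\equiv0$, it follows that $q$ is a positive constant.

In particular, $w$ has no zeros, and \emph{$\psi\to0$ in every end}. Furthermore, $w$ satisfies \eqref{super}, so every term on the right of \eqref{sub} vanishes:
\begin{equation}
\mathcal{K}=0\ ,\qquad A_1=0\ ,\qquad B_m=0\ ,\qquad b=0\ .
\label{equal}\end{equation}
If $d=3$, then $B_1=0$ as well. In that case $w$ is positive, harmonic and tends to zero at infinity, which is impossible. Hence $d\geq4$ and $\rho=\tau_d$.

\emph{Step 2: the metric.} The map $u:N\to(0,1)$ is proper and has no critical points. So $N=\R\times\Sigma$, with $\Sigma$ compact and connected. Because $\mathcal{K}=0$, the norm $|\nabla u|$ is constant on each level set, and the level sets are umbilic. Because $u$ is harmonic, each has constant mean curvature. Therefore
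\[
ds^2=dr^2+a(r)^2ds_\Sigma^2\ ,\qquad u'(r)\propto a^{1-d}\ ,\qquad r\in\R\ ,
\]
and $a\to\infty$ at both ends. From \eqref{einstein} and \eqref{equal},
\begin{equation}
2(d-1)\,a''/a=|B_1|^2\ ,
\label{rr}\end{equation}
so $a$ is convex. Euclidean volume growth then gives $a=O(|r|)$. Thus $a'$ has a finite positive limit as $r\to+\infty$, which we set to $1$ by rescaling $ds_\Sigma^2$.

By asymptotic flatness, $a^2$ times the curvature tends to zero. A plane tangent to $\Sigma$ has sectional curvature $(K_\Sigma-a'^2)/a^2$, so $\Sigma$ has constant curvature $K_\Sigma=1$. The ends are simply connected at infinity, so $\Sigma$ is the unit sphere.

\emph{Step 3: the scalars.} Let $\partial_y$ be a coordinate vector field on $\Sigma$. By \eqref{equal}, the components of $s^{-1}ds$ along $\partial_r$ and $\partial_y$ are $c_r+iB_r$ and $c_y+A_y$. The part of the Maurer--Cartan equation that lies in $\fp$ is then
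\[
\partial_rA_y+[c_r,A_y]=0\ .
\]
So $R_{yy}=\frac12|A_y|^2$ is independent of $r$. It tends to zero at infinity by Step 2, and hence $A_y=0$. Thus $\phi$ depends only on $r$.

The equation $R_{yy}=0$ reads $aa''+(d-2)(a'^2-1)=0$. It integrates to \eqref{GSmetric}, if we put $r=0$ at the minimum of $a$. By \eqref{rr}, the parameter $t=\int_0^r|B_1|\,dr$ is the one in \eqref{GSscalar}, and $dt\propto a^{1-d}dr$. The scalar equation says that $\phi$ is a geodesic with affine parameter $t$. Its velocity is $i$ times a unit vector of $\fp$, which we rotate into $\fa$ by $K$. This gives \eqref{GSscalar}, with $s$ a lift of $\phi(0)$ of the form $ge^{iY}$. Since $\psi\to0$, the two endpoints of the geodesic lie on $\partial\Xi$.

\emph{Step 4: the direction.} Acting with $G$, we may assume that $s\in U$. Along the geodesic $A=b=0$, so its lift $s(t)=g(t)e^{iY(t)}$ stays in $U$. Then $g(t)\in G\cap U=K$, and we can write $\phi(t)=e^{iY_t}\cdot o$ with $Y_t\in\fp$ and $\|Y_t\|<\pi/2$.

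Let $\#$ be the holomorphic anti-automorphism of $G_\CC$ that acts as $+1$ on $\fp$ and $-1$ on $\fk$. The element $gg^\#$ depends only on $g\cdot o$, so $e^{2iY_t}=s\,e^{2itZ}s^\#$. It follows that
\begin{equation}
s\,e^{4itZ}s^{-1}=e^{2iY_t}\,e^{-2iY_{-t}}\ .
\label{product}\end{equation}

Since $U$ is simply connected, each $v\in U$ is conjugate to $e^{iH}$ for a unique dominant $H\in\fa$ with $\|H\|\leq2\pi$. The function $\ell(v)=\|H\|$ is continuous. Along a piecewise smooth path it changes by at most $\int\|v^{-1}\dot v\|$. To see this, recall that the singular elements of $U$ have codimension three, so an arbitrarily small left translation makes the path regular. We can then write $v=ye^{iH}y^{-1}$ with $y$ and $H$ piecewise smooth. The average of $\Ad(y^{-1})(v^{-1}\dot v)$ over the maximal torus is $i\dot H$, so $\|\dot H\|\leq\|v^{-1}\dot v\|$.

Applied to \eqref{product}, this gives
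\[
\ell(e^{4itZ})\leq2\|Y_t\|+2\|Y_{-t}\|<2\pi\qquad\text{for }0<t<\tau_d\ .
\]
So $4t\|Z\|$ never equals $2\pi$ in this range, and $\|\tau_dZ\|\leq\pi/2$. Thus $\tau_dZ$ is a point of $\overline\Omega$ of the maximal length $\rho$, and $Z$ is a Weyl image of $\pm\omega/|\omega|$. We absorb the Weyl element into $s$, and the sign into the orientation of $r$.
\end{proof}

\begin{proof}[Proof of (b)]
Now $\psi$ has a positive limit in every end. By Step 1 above, $N$ has only one end.

Suppose the monodromy is nontrivial. Then it remains nontrivial after reduction modulo a suitable prime, and the kernel of the reduced homomorphism defines a finite connected cover of degree greater than one. The end of $N$ is simply connected, so this cover is an asymptotically flat solution with several ends. But $\psi$ has positive limits on it, which contradicts Step 1. So $\phi$ is single-valued. Its image has compact closure in $\Xi$, and $\psi_\epsilon$ is defined on all of $N$ for small $\epsilon$.

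Each Killing field $\xi$ of the $G_\CC$ action gives a conserved current $\mathrm{Re}\,h(\xi,\partial_\mu\phi)$. Its flux through the sphere $|x|=L$ vanishes, because this sphere bounds a compact region. Choose real coordinates $\phi^I$ near the limit $\phi_\infty$. Since $\partial\phi=O(L^{1-d})$, the coefficients in the flux integral may be evaluated at $\phi_\infty$ with an error $o(1)$. The Killing fields span the tangent space and $\mathrm{Re}\,h$ is nondegenerate. Hence
\[
\oint_{|x|=L}\partial_\perp\phi^I\to0\ ,\qquad\text{and therefore}\qquad\oint_{|x|=L}\partial_\perp\psi_\epsilon\to0\ .
\]
Integrating $\nabla^2\psi_\epsilon\leq-\mathcal{E}\psi_\epsilon$ over $N$ now gives $\mathcal{E}=0$. By \eqref{einstein}, the Ricci tensor is nonnegative. The asymptotic volume ratio of $N$ is $1$, so the Bishop--Gromov theorem shows that $N$ is flat $\R^d$. Then \eqref{einstein} gives $A=0$, and $\phi$ is constant.
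\end{proof}

\subsection{An example}\label{example}

The construction is easily written out for $SL_2(\R)/SO(2)$. Let both coordinates in the metric $(dx^2+dy^2)/y^2$ be complex, and set $z=x+iy$, $\tilde z=x-iy$. Then $\M_\CC$ is $\CC P^1\times\CC P^1$ with the diagonal removed, and
\[
h=-\frac{4\,dz\,d\tilde z}{(z-\tilde z)^2}\ .
\]
The group acts by the same M\"obius transformation on $z$ and $\tilde z$. With $\theta=\alpha(X)$, the point $e^{iX}\cdot o$ is $(z,\tilde z)=(ie^{i\theta},-ie^{i\theta})$. We have $\kappa=1$ and $F=\cos\theta$, or invariantly
\[
\Xi=\{\mathrm{Im}\,z>0>\mathrm{Im}\,\tilde z\}\ ,\qquad F^2=-\frac{4\,\mathrm{Im}\,z\ \mathrm{Im}\,\tilde z}{|z-\tilde z|^2}\ .
\]
This supplies the range of complex $y$ that was missing in \cite{BD}. For the IIB axio-dilaton, it is the region in which the D-instanton weights $e^{2\pi iz}$ and $e^{-2\pi i\tilde z}$ are both suppressed; compare \cite{MMM}. The wormhole of \cite{BD} is the curve $\theta=t$. It leaves $\Xi$ at $|t|=\pi/2<\tau_d$.

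The subdivision first matters for $SL_3(\R)$, where $V$ is a hexagon. Here $|e_1|^2=1$, $|e_2|^2=\frac13$ and $\kappa^2=\frac34$. If the simple roots take the values $\theta_1,\theta_2\geq0$ on $X$, then
\[
F=\cos^{3/4}(\theta_1+\theta_2)\,\cos^{1/4}(\theta_1-\theta_2)\ .
\]
Along the ray to a vertex this is $\cos(\kappa|X|)$. The same is true, by \eqref{Phi}, along the ray to a longest vertex in every root system. No positive function can satisfy $f''\leq-\kappa'^2f$ on an interval longer than $\pi/\kappa'$. So no positive function on all of $\Xi$ satisfies \eqref{hessineq} with a constant larger than $\kappa$.

\section{The role of U-duality}\label{uduality}

So far the crown has been a choice. We now explain why U-duality singles it out.

The dilatons and axions of a toroidal compactification are the Iwasawa coordinates on $G/K$. Letting them take arbitrary finite complex values gives the open set
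\[
\mathcal{O}=\exp(\mathfrak{n}_\CC)\exp(\fa_\CC)\cdot o\ \subset\ \M_\CC\ ,
\]
where $\mathfrak{n}$ is spanned by the positive root vectors. A wormhole is usually called regular if these fields stay finite. But $\mathcal{O}$ is not invariant under $G(\Z)$, so this notion depends on the duality frame. Let us call $\mathcal{D}\subset\M_\CC$ a \emph{U-duality invariant complexification} if it is open, connected and $G(\Z)$-invariant, and $\M\subset\mathcal{D}\subset\mathcal{O}$.

We need one published result, due to Barchini \cite{Ba} and Huckleberry \cite{Hu}; see also \cite{Mat}. It states that $\Xi$ is the connected component of $\bigcap_{g\in G}g\,\mathcal{O}$ that contains $o$. Passing from $G$ to $G(\Z)$ takes only a short argument.

\begin{prop}\label{maximal}
The crown is a U-duality invariant complexification, and it contains every other one. The group $G(\Z)$ acts on it properly discontinuously, by isometries of $h$.
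\end{prop}
\begin{proof}
The quoted result gives $\Xi\subset\mathcal{O}$, and \eqref{tube} shows that $G$ acts properly. It remains to prove maximality.

Let $v_j$ be a highest weight vector of the $j$th fundamental representation. Let $(\ ,\ )$ be the complex bilinear extension of an inner product for which $\#$ is the transpose, and set
\[
\Delta_j(g\cdot o)=(g^{-1}v_j,\,g^{-1}v_j)\ .
\]
These functions are holomorphic on $\M_\CC$ and positive on $\M$, and the Borel subgroup rescales them by nonzero constants. They are the generalized principal minors of $(gg^\#)^{-1}$. So they are all nonzero precisely when $gg^\#$ has a Gauss decomposition. By symmetry and uniqueness, that decomposition takes the form $e^Te^{2H}(e^T)^\#$, with $T\in\mathfrak{n}_\CC$ and $H\in\fa_\CC$. Hence $\mathcal{O}=\{\prod_j\Delta_j\neq0\}$.

Now let $\mathcal{D}$ be a U-duality invariant complexification. For $\gamma\in G(\Z)$, the function $z\mapsto\Delta_j(\gamma z)$ has no zeros on $\mathcal{D}$. Every element of $G(\Q)$ is a rational Borel element times an element of $G(\Z)$ \cite[\S8]{St}, so the same holds for $\gamma\in G(\Q)$. The group $G$ is generated by its root subgroups, so $G(\Q)$ is dense in it. By Hurwitz's theorem, for each $g\in G$ the function $\Delta_j(gz)$ either has no zeros on $\mathcal{D}$ or vanishes identically. It is positive on $\M$, so it has no zeros. Thus $\mathcal{D}\subset\bigcap_gg\,\mathcal{O}$, and since $\mathcal{D}$ is connected, $\mathcal{D}\subset\Xi$.
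\end{proof}

There is, then, a well-behaved complexified moduli space, the orbifold $G(\Z)\backslash\Xi$. But Proposition \ref{maximal} and part (b) of the Theorem show that, for $3\leq d\leq8$, \emph{no U-duality invariant complexification contains the scalars of an asymptotically flat wormhole together with their asymptotic values}. This covers the solutions of \cite{AOP,BD}, wormholes with any number of mouths, and handles with the fall-off in (b) that join one universe to itself, with or without a duality twist.

The boundary of the crown can also be seen in the spectrum. For $4\leq d\leq8$, particle charges lie in a minuscule representation of $G$. The $\frac12$-BPS charges $Q$ are the lattice points in the orbit of the highest weight line, and in Planck units their squared masses are proportional to
\[
M^2(Q;\,g\cdot o)=(g^{-1}Q,\,g^{-1}Q)\ ,
\]
see \cite{OP}. This formula is holomorphic on $\M_\CC$. Up to a constant it is a $G$-translate of a product of the $\Delta_j$, so it has no zeros in $\Xi$.

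\begin{prop}\label{IDB}
Let $4\leq d\leq8$, let $g\in G$, and let $Z\in\fp$ be a unit vector. The imaginary geodesic $g\,e^{itZ}\cdot o$, $t\geq0$, first leaves $\Xi$ at
\[
t_*=\frac{\pi}{2\|Z\|}\ \leq\ \tau_d\ .
\]
Equality holds exactly when $Z$ is $K$-conjugate to $\pm\omega/|\omega|$. Every neighborhood of the exit point contains a point at which $M^2(Q)=0$ for some nonzero $\frac12$-BPS charge $Q$, and hence for all its multiples.
\end{prop}
\begin{proof}
Rotate $Z$ into $\fa$ and put $X=t_*Z\in\partial\Omega$. The inequality and its case of equality follow from the table, and the geodesic lies in $\Xi$ for $0\leq t<t_*$.

Some root has $\alpha(X)=\pi/2$. Choose a weight $\lambda$ with $\lambda(\alpha^\vee)=1$. The root subgroup of $-\alpha$ carries a unit weight vector $v_\lambda$ to $v_\lambda+v_{\lambda-\alpha}$, where $v_{\lambda-\alpha}$ is another unit weight vector. So $Q_0=g(v_\lambda+v_{\lambda-\alpha})$ lies in the orbit of the highest weight line, and
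\[
M^2(Q_0;\,g\,e^{iX}\cdot o)=e^{-2i\lambda(X)}\left(1+e^{2i\alpha(X)}\right)=0\ .
\]
In particular, this point is not in $\Xi$. Since $G(\Q)$ is dense in $G$, we can approximate $Q_0$ by rational vectors in the same orbit. By Hurwitz's theorem, their mass functions have zeros that approach $g\,e^{iX}\cdot o$. Clearing denominators gives lattice charges.
\end{proof}

If a massless tower is taken to signal the failure of the effective theory, as in \cite{EHRR}, this establishes the imaginary distance bound of \cite{MMM} for these compactifications, from every real point and in every direction. The bound is saturated only along the duality images of the decompactification direction and its reverse.

Some limits of the argument should be kept in mind. The restriction to $d\leq8$ cannot be dropped. In nine dimensions the moduli space has a flat factor $\R$ on which U-duality acts trivially, and a wormhole that runs along the complexification of that factor is finite in every frame. We have also kept the spacetime metric real, set the remaining form fields to zero, and worked at two derivatives. The Theorem says nothing about saddles outside that class. Finally, it is a statement about solutions, and does not derive the contour of the path integral. Wormholes are excluded if the contour for the scalars has to lie in a U-duality invariant complexification. In a formulation with fixed axion charges, where the imaginary scalars only serve to solve the equations for real dual fluxes, that premise would need its own justification.

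\end{document}
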